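\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Existence Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{conv}[thm]{Definitions and Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ad}{ad}

\title{The existence problem for Kodaira fibrations is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D05, 14J29, 20F10, 57K20}

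\begin{document}

\begin{abstract}
We show that no algorithm decides from the monodromy of a surface bundle over a surface whether the total space admits a complex structure, or whether its fundamental group is K\"ahler. The genera may be fixed: the fiber may have genus $4$ or any genus at least $6$, and the base any sufficiently large genus. By the same method, no algorithm decides whether an integral local system of rank four on a closed surface is of geometric origin for some complex structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma_g$ be the closed oriented surface of genus $g$, let $\Pi_g$ be its fundamental group, and let $\Mod_g$ be its mapping class group. For $g,h\geq2$, a homomorphism $\sigma:\Pi_h\to\Mod_g$ determines an oriented $\Sigma_g$-bundle $E_\sigma\to\Sigma_h$ and an extension
$$1\to\Pi_g\to G_\sigma\to\Pi_h\to1,\qquad G_\sigma=\pi_1(E_\sigma).$$
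A \emph{Kodaira fibration} is a non-isotrivial holomorphic submersion with connected fibers from a compact complex surface onto a curve. The first examples were given by Kodaira \cite{Kod}. They exist for every fiber genus $g\geq3$, and for no smaller one.

In his Takagi lectures, Catanese posed the following problem \cite[Question 16]{Cat}.

\begin{question}\label{Q:existence}
Given $\sigma:\Pi_h\to\Mod_g$ with infinite image, when is $G_\sigma$ the fundamental group of a Kodaira fibred surface?
\end{question}

Every $E_\sigma$ is an aspherical symplectic $4$-manifold. If it has a complex structure, then it fibers holomorphically by a theorem of Kotschick \cite{Kot}, and in particular it is projective. Several necessary conditions on $\sigma$ are known. The first Betti number of $E_\sigma$ must be even, and its signature is constrained by the Bogomolov--Miyaoka--Yau inequality. Arapura \cite{Arap} restricted the Zariski closure of the monodromy on homology, and Vidussi \cite{Vid} and Bregman \cite{Bre} restricted the invariant cohomology. Moreover, for fixed $g$ and $h$ only finitely many bundles come from Kodaira fibrations, by the uniform version of Shafarevich's conjecture \cite{Par,Arak,Cap,KL}.

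One might therefore hope for a complete list of conditions that can be checked from $\sigma$. We show that there is none.

\begin{thm}\label{T:undecidable}
Let $g=4$ or $g\geq6$. There is an integer $h_0$ such that, for each fixed $h\geq h_0$, none of the following properties of a homomorphism $\sigma:\Pi_h\to\Mod_g$ is decidable.
\begin{enumerate}
\item $\sigma$ is the monodromy of a Kodaira fibration.
\item $G_\sigma$ is the fundamental group of a Kodaira fibred surface.
\item $E_\sigma$ admits a complex structure.
\item $G_\sigma$ is a K\"ahler group, that is, the fundamental group of a compact K\"ahler manifold of some dimension.
\end{enumerate}
\end{thm}

Thus (\ref{Q:existence}) has no algorithmic solution. We deduce this from a stronger statement, which also rules out every infinite list of obstructions that a machine could run through.

\begin{thm}\label{T:main}
Let $g=4$ or $g\geq6$. For every sufficiently large $h$ there is a Kodaira fibration $X\to B$, with fiber genus $g$ and base genus $h$, which has the following property. If a recursively enumerable set of homomorphisms $\Pi_h\to\Mod_g$ contains every $\sigma$ for which $G_\sigma$ is not K\"ahler, then it contains a monodromy homomorphism of $X\to B$.
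\end{thm}

\begin{rem}
All the bundles used in the proof have infinite monodromy, and they have the same Euler number and signature as $X$. We do not compute $h_0$, and the construction does not cover the fiber genera $3$ and $5$.
\end{rem}

There is a parallel result for linear monodromy.

\begin{thm}\label{T:local}
For every sufficiently large $h$, neither of the following properties of a homomorphism $\Pi_h\to\mathrm{GL}_4(\Z)$ is decidable.
\begin{enumerate}
\item For some complex structure on $\Sigma_h$, the associated complex local system is of geometric origin.
\item For some complex structure on $\Sigma_h$, it underlies a polarizable complex variation of Hodge structure.
\end{enumerate}
\end{thm}

It is well known that K\"ahler groups cannot be recognized among all finitely presented groups. That fact, like Markov's theorem on $4$-manifolds \cite{Mar}, rests on presentations that cannot be told apart from presentations of the trivial group. The groups $G_\sigma$, by contrast, all have solvable word problem. Our source of undecidability is the generation problem in a product of two free groups, which goes back to Mihailova and Miller \cite{Mih,Mil}. Liberman and Teicher \cite{LT} used subgroups of such products to show that Hurwitz equivalence of tuples of braids is undecidable.

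The task here is to tie the generation problem to complex structures. In one direction, we need a monodromy that becomes holomorphic as soon as it is surjective. This requires the homology class of a complete curve to be carried by a suitable proper subgroup, which we arrange in Section \ref{S:config} for the configuration space of two points on a curve. We then add handles with trivial monodromy, a device familiar from \cite{Mar}. Such handles can be added holomorphically, by a ramified base change.

In the other direction, we do not show that our non-surjective monodromies fail to be holomorphic. Boundedness makes this unnecessary. The holomorphic ones lie in finitely many classes, and a finite list can be built into an algorithm.

\begin{conv}
We write $[a,b]=aba^{-1}b^{-1}$ and use the standard generators $a_1,b_1,\dots,a_h,b_h$ of $\Pi_h$. A homomorphism from $\Pi_h$ to a finitely presented group $G$ is given to an algorithm as a list of $2h$ words. A set of homomorphisms is identified with the set of all lists representing its members.

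Two homomorphisms $\rho,\rho':\Pi_h\to G$ are \emph{equivalent}, written $\rho\approx\rho'$, if they differ by an orientation-preserving automorphism of $\Pi_h$ and an inner automorphism of $G$. This means that the maps $\Sigma_h\to BG$ agree up to homotopy and an orientation-preserving diffeomorphism. We put $[\rho]=\rho_*[\Sigma_h]\in H_2(G)$. Homology has integer coefficients.

We denote by $\T_{g,n}$ and $\Mod_{g,n}$ the Teichm\"uller space and the pure mapping class group of genus $g$ with $n$ marked points. See \cite{FM} for their standard properties.
\end{conv}

\section{Boundedness and decidability}

\subsection{Bounding the monodromy}

\begin{defn}
Let $Y$ be a connected complex manifold. A homomorphism $\Pi_h\to\pi_1(Y)$ is \emph{holomorphic} if, up to equivalence, it is induced by a holomorphic map to $Y$ from a compact Riemann surface of genus $h$.

A homomorphism $\sigma:\Pi_h\to\Mod_g$ is \emph{holomorphic} if, up to equivalence, it is the monodromy of a smooth projective family of curves over such a surface $B$. This amounts to the existence of an equivariant holomorphic map from the universal cover $\widetilde B$ to $\T_g$.
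\end{defn}

The next statement is the topological form of uniform boundedness, as established for families of curves by Caporaso \cite{Cap} and for weakly bounded stacks by Kov\'acs and Lieblich \cite[\S4]{KL}. We recall the argument for proper bases.

\begin{prop}\label{P:finite}
Fix $g,h\geq2$. The holomorphic homomorphisms $\Pi_h\to\Mod_g$ form finitely many equivalence classes. The same holds for holomorphic homomorphisms $\Pi_h\to\pi_1(C_1\times C_2)$, where $C_1,C_2$ are fixed smooth projective curves of genus at least $2$.
\end{prop}

\begin{proof}
For a smooth family $X\to B$, Arakelov's inequality \cite{Arak} bounds $\omega_{X/B}^2$ in terms of $g$ and $h$. This number is the degree of the moduli map with respect to the ample class $\kappa_1$ on $\overline{\mathscr M}_g$. Twisted stable maps to $\overline{\mathscr M}_g$ of genus $h$ and bounded degree form a stack of finite type \cite[Theorem 1.4.1]{AV}. Hence the open substack of maps from smooth curves to $\mathscr M_g$ has finitely many connected components. On each of them the class of the monodromy is constant, by Ehresmann's theorem.

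For $C_1\times C_2$ the argument is the same, with the degree bounded by the Riemann--Hurwitz formula.
\end{proof}

\subsection{A criterion}

\begin{notn}\label{N:H}
Fix a torsion-free finitely presented group $H$ with unsolvable word problem. Boone's group will do, since it is obtained from a free group by successive HNN extensions \cite[Chapter 12]{Rot}. The letter $w$ always denotes a word in the generators of $H$, and $w=1$ means that $w$ is trivial in $H$.
\end{notn}

\begin{lem}\label{L:criterion}
Let $G$ be a finitely presented group, let $\mathcal H\subset\Hom(\Pi_h,G)$ be a finite union of equivalence classes, and let $\sigma_\circ\in\Hom(\Pi_h,G)$. Let $W$ be a recursive set of words containing every $w$ with $w=1$. Suppose that $w\mapsto\sigma_w$ is a computable map $W\to\Hom(\Pi_h,G)$ such that
$$\sigma_w\approx\sigma_\circ\iff w=1.$$
Then any recursively enumerable set $\mathcal N\subset\Hom(\Pi_h,G)$ that contains every $\sigma_w\notin\mathcal H$ also contains a homomorphism equivalent to $\sigma_\circ$.
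\end{lem}

\begin{proof}
Suppose not. We solve the word problem in $H$. Choose representatives $\tau_1,\dots,\tau_n$ for the classes in $\mathcal H$, and record which of them, if any, is equivalent to $\sigma_\circ$. These data are finite and independent of $w$. The relation $\approx$ is recursively enumerable, because one can enumerate the orientation-preserving automorphisms of $\Pi_h$, the elements of $G$, and the consequences of the relations of $G$.

Let $w$ be given. If $w\notin W$, then $w\neq1$. Otherwise, search simultaneously for $\sigma_w$ in $\mathcal N$ and for an equivalence between $\sigma_w$ and some $\tau_i$. At least one of the searches ends. If the first ends, then $\sigma_w\not\approx\sigma_\circ$, so $w\neq1$. If the second ends, the recorded data tell us whether $w=1$. This contradicts (\ref{N:H}).
\end{proof}

\section{Stabilizing the base}

\subsection{Handles}

Given $\rho:\Pi_h\to G$ and $u_1,\dots,u_n\in G$, define
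$$\rho[u_1,\dots,u_n]:\Pi_{h+n}\to G$$
to agree with $\rho$ on the first $2h$ generators, to send $a_{h+i}$ to $u_i$, and to send $b_{h+i}$ to $1$. We write $1^n$ for a list of $n$ identity elements.

Geometrically, let $V$ be obtained from $\Sigma_h\times[0,1]$ by attaching $n$ orientable $1$-handles to $\Sigma_h\times\{1\}$. Then $\pi_1(V)=\Pi_h*\langle t_1,\dots,t_n\rangle$. Extend $\rho$ to $\pi_1(V)$ by $t_i\mapsto u_i$. Its restriction to the upper boundary of $V$ is $\rho[u_1,\dots,u_n]$, which therefore has the same homology class as $\rho$. The homomorphism $\rho[1^n]$ is the connected sum of $\rho$ with a trivial homomorphism, so its equivalence class depends only on that of $\rho$.

The second part of the next lemma is Livingston's theorem when $G$ is finite \cite{Liv}; see also \cite[\S6]{DT}. The usual proof applies to all groups.

\begin{lem}\label{L:handles}
\leavevmode
\begin{enumerate}
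\item The equivalence class of $\rho[u_1,\dots,u_n]$ does not change if $u_i$ is replaced by $\gamma u_i$, where $\gamma$ lies in the subgroup generated by $\im\rho$ and the $u_j$ with $j\neq i$.
\item If $\rho:\Pi_h\to G$ and $\rho':\Pi_{h'}\to G$ are surjective and $[\rho]=[\rho']$, then $\rho[1^n]\approx\rho'[1^{n'}]$ for some $n,n'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V_i$ be $V$ without its $i$th handle. Every $\delta\in\pi_1(V_i)$ is represented by a loop in the upper boundary of $V_i$. Sliding one foot of the $i$th handle around such a loop gives an orientation-preserving diffeomorphism of $V$. With the appropriate direction of sliding, it fixes $\pi_1(V_i)$ and sends $t_i$ to $\delta t_i$. Restricting it to the upper boundary proves (1).

Since $\Omega_2^{SO}(BG)=H_2(G)$, the two maps to $BG$ in (2) extend over an oriented bordism, which we may take to be connected. It has a handle decomposition with only $1$-handles followed by $2$-handles. The middle level surface is obtained from either end by attaching $1$-handles. Thus
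$$\rho[u_1,\dots,u_n]\approx\rho'[u'_1,\dots,u'_{n'}]$$
for some elements $u_i,u_j'$ of $G$. By (1) and surjectivity, all of these elements may be replaced by $1$.
\end{proof}

\subsection{Ramified double covers}

Fix a closed disc $D\subset\Sigma_h$. For $k\geq0$, let
$$q_k:\Sigma_{2h+k}\to\Sigma_h$$
be the double cover that is branched at $2k+2$ interior points of $D$ and trivial outside $D$. Put $\rho^{(k)}=\rho\circ q_{k*}$. As $q_k$ has degree two and is ramified, $q_{k*}$ is surjective. Hence $\im\rho^{(k)}=\im\rho$, and $[\rho^{(k)}]=2[\rho]$.

\begin{lem}\label{L:double}
\leavevmode
\begin{enumerate}
\item If $\rho\approx\rho'$, then $\rho^{(k)}\approx\rho'^{(k)}$.
\item If $\rho$ is holomorphic, then so is $\rho^{(k)}$.
\item We have $\rho^{(k)}\approx\rho^{(0)}[1^k]$.
\end{enumerate}
\end{lem}

\begin{proof}
An orientation-preserving diffeomorphism of $\Sigma_h$ is isotopic to one that is the identity on $D$, and the latter lifts along $q_k$. This gives (1). For (2), pull back the complex structure along $q_k$.

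For (3), represent $\rho$ by a map $\Sigma_h\to BG$ that is constant on $D$. Its composite with $q_k$ is constant on $q_k^{-1}(D)$, which is a connected surface of genus $k$ with two boundary circles. On the complement, the composite does not depend on $k$.
\end{proof}

\section{Pairs of points on a curve}\label{S:config}

Let $C$ be a smooth projective curve of genus at least $2$, and let $\Delta\subset C\times C$ be the diagonal. Throughout this section $Y$ is either $C\times C$ or $(C\times C)\setminus\Delta$, and $P=\pi_1(Y)$. In both cases $Y$ is aspherical and $P$ is finitely presented.

\begin{prop}\label{P:family}
For every sufficiently large $h$ there are a holomorphic surjection $\rho_\circ:\Pi_h\to P$ and a computable family of homomorphisms $\rho_w:\Pi_h\to P$ with the following properties.
\begin{enumerate}
\item If $w=1$, then $\rho_w\approx\rho_\circ$.
\item If $w\neq1$, then $\rho_w$ is not surjective.
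\item For all $w$ we have $[\rho_w]=[\rho_\circ]$, and $\im\rho_w$ surjects onto $\pi_1(C)$ under both projections.
\end{enumerate}
\end{prop}

The proof occupies the rest of the section. We first encode the word problem of $H$ in the quotients of a single perfect group. We then use this group to find a subgroup of $P$ that carries all of $H_2(P)$.

\subsection{Quotients of a perfect group}

Let $F$ be the free group on $x,y$.

\begin{lem}\label{L:perfect}
There are a finite set $\mathcal R\subset F$ and a computable map $w\mapsto r_w\in F$ such that $Q=\langle x,y\mid\mathcal R\rangle$ is perfect, and $Q_w=\langle x,y\mid\mathcal R,r_w\rangle$ is trivial if and only if $w=1$.
\end{lem}

\begin{proof}
We use the following form of the Adian--Rabin construction \cite[Lemma 3.6]{Mil}. Let $K$ be finitely presented on generators $x_1,\dots,x_n$, and let $v$ be a word in them. Form $L(K,v)$ by adding generators $a,b,c$ and the relations
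\begin{align*}
a^{-1}ba&=c^{-1}b^{-1}cbc,&
a^{-2}b^{-1}aba^2&=c^{-2}b^{-1}cbc^2,\\
a^{-3}[v,b]a^3&=c^{-3}bc^3,&
a^{-3-i}x_iba^{3+i}&=c^{-3-i}bc^{3+i}\quad(1\leq i\leq n).
\end{align*}
Then $L(K,v)$ is generated by $b$ and $ca^{-1}$. It is trivial if $v=1$ in $K$, and it contains $K$ otherwise. The group $L(K,v)$ is also perfect: in its abelianization the third relation kills $b$, and the others then kill $c$, $a$ and the $x_i$.

Take $K=H*\langle v\rangle$ and $Q=L(K,v)$, presented on the generators $x=b$ and $y=ca^{-1}$. Let $r_w$ be $wvw^{-1}v^{-2}$, rewritten in these generators. Then $Q_w=L(K_w,v)$, where $K_w$ is the quotient of $K$ by the relation $wvw^{-1}=v^2$.

If $w=1$, then $v=1$ in $K_w$, so $Q_w$ is trivial. If $w\neq1$, then $w$ has infinite order, and $K_w$ is the free product of $H$ and $\langle t,v\mid tvt^{-1}=v^2\rangle$ amalgamated along $w=t$. Thus $v\neq1$ in $K_w$, and $Q_w$ is not trivial.
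\end{proof}

\subsection{The homology of a fiber product}

Put $\pi=\pi_1(C)$, with its standard generators. Define $\varphi_1,\varphi_2:\pi\to F$ by
\begin{align*}
\varphi_1:(a_1,b_1,a_2,b_2)&\mapsto(x,\,y,\,y,\,x),\\
\varphi_2:(a_1,b_1,a_2,b_2)&\mapsto(xy,\,yxy,\,y,\,x),
\end{align*}
sending any remaining generators to $1$. These are homomorphisms because $[xy,yxy]=[x,y]$. The map $(\varphi_1,\varphi_2):\pi\to F\times F$ is surjective, since it sends $b_2$, $a_2$, $b_2^{-1}a_1$, $a_2^{-1}b_1$ to $(x,x)$, $(y,y)$, $(1,y)$, $(1,xy)$.

Choose disjoint one-holed tori $T_1,T_2\subset C$ and points $p_i\in T_i$. Identify $\pi_1(C,p_i)$ with $\pi$ along paths chosen so that $\pi_1(T_i,p_i)=\langle a_i,b_i\rangle$. Base $Y$ at $(p_1,p_2)$, and let $\varphi$ be the composite
$$P\longrightarrow\pi\times\pi\xrightarrow{\ \varphi_1\times\varphi_2\ }F\times F.$$
We have $T_1\times T_2\subset Y$, and $\varphi$ maps $\pi_1(T_1\times T_2)$ isomorphically onto $F\times F$. Thus $\varphi$ has a section $s:F\times F\to P$. Define
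$$P^\natural=\varphi^{-1}\bigl(\{(u,u')\in F\times F: u=u'\text{ in }Q\}\bigr).$$
This group surjects onto $\pi$ under both projections.

\begin{lem}\label{L:homology}
The map $H_2(P^\natural)\to H_2(P)$ is surjective.
\end{lem}

\begin{proof}
Let $\psi_i:\pi\to Q$ be the surjection induced by $\varphi_i$, let $N_i$ be its kernel, and put
$$A=\{(\gamma_1,\gamma_2)\in\pi\times\pi:\psi_1(\gamma_1)=\psi_2(\gamma_2)\}.$$

Suppose first that $Y=C\times C$, so that $P^\natural=A$. We have
$$H_2(\pi\times\pi)=H_2(\pi)\oplus H_2(\pi)\oplus\bigl(H_1(\pi)\otimes H_1(\pi)\bigr).$$
Since $Q$ is perfect, $H_1(N_i)\to H_1(\pi)$ is surjective. As $N_1\times N_2\subset A$, the image of $H_2(A)$ contains the third summand. Let $\theta:\pi\to\pi$ be $\varphi_1$ followed by a section of $\varphi_2$. The graph of $\theta$ lies in $A$. Since $\theta$ factors through a free group, the fundamental class of this graph has components $([C],0)$ in the first two summands. Exchanging the factors gives $(0,[C])$, and this case is proved.

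Now let $Y=(C\times C)\setminus\Delta$. Let $Z\to C\times C$ be the covering space associated with $A$, and let $\Delta_Z$ be the preimage of $\Delta$. The fiber $(\pi\times\pi)/A$ is identified with $Q$ by $(\gamma_1,\gamma_2)\mapsto\psi_1(\gamma_1)\psi_2(\gamma_2)^{-1}$. The diagonal subgroup acts transitively on it, because $(\varphi_1,\varphi_2)$ is surjective. Hence $\Delta_Z$ is connected. The complement $Z\setminus\Delta_Z$ is the covering of $Y$ associated with $P^\natural$.

The Thom isomorphism gives a commutative diagram with exact rows
$$\begin{array}{ccccc}
H_2(Z\setminus\Delta_Z)&\longrightarrow&H_2(Z)&\longrightarrow&H_0(\Delta_Z)\\
\downarrow&&\downarrow&&\downarrow\\
H_2(Y)&\longrightarrow&H_2(C\times C)&\longrightarrow&H_0(\Delta).
\end{array}$$
The middle vertical map is surjective by the first case, and the right one is an isomorphism. The map $H_2(Y)\to H_2(C\times C)$ is injective. Indeed, its kernel is the cokernel of the intersection map $H_3(C\times C)\to H_1(\Delta)$, which sends $\gamma\times[C]$ to $\pm\gamma$. A diagram chase now shows that the left vertical map is surjective.
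\end{proof}

\subsection{The family of homomorphisms}

\begin{lem}\label{L:curve}
There is a surjection $\beta:\Pi_b\to P$ such that $\beta[1^k]$ is holomorphic for every $k\geq0$.
\end{lem}

\begin{proof}
By (\ref{L:double}), it suffices to find one holomorphic surjection $\beta_1$ and to take $\beta=\beta_1^{(0)}$. If $Y=C\times C$, we use a smooth hyperplane section.

In the other case, consider the difference map $C\times C\to\operatorname{Jac}(C)$, followed by a projective embedding. Its image is a surface, and the preimage of the origin is $\Delta$. A general hyperplane misses the origin, so its preimage is a smooth complete curve $B_1\subset Y$. Deligne's form of Bertini's theorem \cite[Theorem 1.1]{FL} applies to any morphism from a smooth connected variety to projective space whose image has dimension at least two. It says that the preimage of a general hyperplane is connected, and that its fundamental group surjects onto that of the variety. Thus $\pi_1(B_1)\to P$ is surjective.
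\end{proof}

\begin{proof}[Proof of (\ref{P:family})]
Let $\beta$ be as in (\ref{L:curve}). Every class in $H_2(P^\natural)$ is represented by a closed connected oriented surface. So by (\ref{L:homology}) there is a homomorphism $\alpha:\Pi_{b'}\to P^\natural$ with $[\alpha]=[\beta]$ in $H_2(P)$.

Let $\boldsymbol\gamma=(\gamma_1,\dots,\gamma_l)$ generate $P$. Let $S$ be a finite list of elements of $P^\natural$ that includes
$$\gamma_j\cdot s(\varphi(\gamma_j))^{-1}\ \ (1\leq j\leq l),\qquad s(x,x),\qquad s(y,y),\qquad s(r,1)\ \ (r\in\mathcal R),$$
and whose image under each projection generates $\pi$. Put $u_w=s(r_w,1)$. For a large integer $N$, define
$$\rho_w=\alpha[1^l,S,u_w,1^N],\qquad\rho_\circ=\alpha[\boldsymbol\gamma,1^{|S|+1+N}].$$
Only the entry $u_w$ depends on $w$, so the family is computable. Property (3) is clear.

The homomorphisms $\alpha[\boldsymbol\gamma]$ and $\beta$ are surjective and have the same homology class. By (\ref{L:handles}.2), for all large $N$ the surjection $\rho_\circ$ is equivalent to some $\beta[1^k]$, and so it is holomorphic. As $N$ varies we obtain every sufficiently large genus.

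Suppose that $w\neq1$. Then $\varphi(\im\rho_w)$ consists of pairs whose entries agree in the nontrivial group $Q_w$. Hence it is not all of $F\times F$, which proves (2).

Suppose that $w=1$. The subgroup generated by $(x,x)$, $(y,y)$ and the $(r,1)$ for $r\in\mathcal R\cup\{r_w\}$ contains every $(uru^{-1},1)$ with $u\in F$. Since $Q_w$ is trivial, it contains $F\times1$, and so it is $F\times F$. Therefore $\langle S,u_w\rangle$ contains the image of $s$, and then it contains every $\gamma_j$. Applying (\ref{L:handles}.1) first to the initial $l$ entries, and then to $S$ and $u_w$, we get
$$\rho_w\approx\alpha[\boldsymbol\gamma,S,u_w,1^N]\approx\alpha[\boldsymbol\gamma,1^{|S|+1+N}]=\rho_\circ.$$
This proves (1).
\end{proof}

\section{Proof of the main theorems}

In this section $C$ has genus $2$, $Y=(C\times C)\setminus\Delta$, and $P=\pi_1(Y)$. We fix $g=4$ or $g\geq6$.

\subsection{Branched covers of the fiber}

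\begin{lem}\label{L:cover}
There is a cover $p:\Sigma_g\to C$, branched exactly over $p_1$ and $p_2$, such that every point over $p_1$ or $p_2$ is ramified and $p_*:\Pi_g\to\pi_1(C)$ is surjective.
\end{lem}

\begin{proof}
If $g=2m$, let $z=(1\,2\cdots m)$. If $g=2m-1$, so that $m\geq4$, let $z=(1\,2)(3\cdots m)$. Define a transitive action of $\pi_1(C\setminus\{p_1,p_2\})$ on $m$ letters as follows. Send $a_1$ to $(1\,2\cdots m)$, send $b_1,a_2,b_2$ to the identity, and send the loops around the punctures to $z$ and $z^{-1}$. The associated cover has genus $g$ by the Riemann--Hurwitz formula, and $z$ has no fixed point.

The orbits of the normal closure of $z$ in the monodromy group are permuted by $(1\,2\cdots m)$, and $1$ and $2$ lie in the same orbit. So there is only one orbit. Hence $p$ factors through no nontrivial unramified cover of $C$, which means that $p_*$ is surjective.
\end{proof}

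The two tautological sections of $C\times Y\to Y$ give an equivariant holomorphic map $\widetilde Y\to\T_{2,2}$. By the Birman exact sequence, the monodromy identifies $P$ with the kernel of $\Mod_{2,2}\to\Mod_2$. The next lemma combines Kodaira's construction with the Birman--Hilden property \cite{BH}; for covers that are not Galois, see \cite{ALS}.

\begin{lem}\label{L:lift}
There are a subgroup $\Gamma\subset P$ of finite index, an injective homomorphism $j:\Gamma\to\Mod_g$, and a $j$-equivariant holomorphic map $\widetilde Y\to\T_g$. Each element of $j(\Gamma)$ is represented by a lift along $p$ of a homeomorphism of $C$ isotopic to the identity.
\end{lem}

\begin{proof}
Pulling back complex structures along $p$ defines a holomorphic map $\iota:\T_{2,2}\to\T_g$. A quadratic differential with at most simple poles at $p_1,p_2$ pulls back to a holomorphic one, because every point over $p_1,p_2$ is ramified. Hence Teichm\"uller maps lift to Teichm\"uller maps with the same dilatation, and $\iota$ is injective.

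Let $\widehat\Gamma$ be the group of lifts along $p$ of homeomorphisms representing elements of $P$, taken modulo isotopy through such lifts. The map $\widehat\Gamma\to P$ has image of finite index, since there are only finitely many covers of a given degree. Its kernel is represented by deck transformations, and so it is finite.

The map $\widehat\Gamma\to\Mod_g$ is injective. Indeed, suppose that a lift of $f\in P$ is trivial in $\Mod_g$. Then $\iota\circ f=\iota$, so $f$ acts trivially on $\T_{2,2}$ and has finite order. As $P$ is torsion-free, $f=1$. The lift is then represented by a deck transformation isotopic to the identity, and such a transformation is the identity.

Take for $\Gamma$ the preimage in $\widehat\Gamma$ of a torsion-free subgroup of finite index in $\Mod_g$. It injects into $P$, and the composite $\widetilde Y\to\T_{2,2}\to\T_g$ is equivariant.
\end{proof}

\subsection{K\"ahler groups}

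Hughes, Llosa Isenrich, Py, Stover and Vidussi \cite{HLPSV} ask whether K\"ahler surface-by-surface groups come from Kodaira fibrations. We need only the following case.

\begin{prop}\label{P:kahler}
Let $\sigma:\Pi_h\to j(\Gamma)$ satisfy $\sign(E_\sigma)\neq0$. If $G_\sigma$ is K\"ahler, then $\sigma\circ\epsilon$ is holomorphic for some automorphism $\epsilon$ of $\Pi_h$.
\end{prop}

The proof uses two results about a compact K\"ahler manifold $M$.

\begin{enumerate}
\item[(a)] (Siu, Beauville; see \cite[Chapter 2]{ABCKT}.) Every surjection from $\pi_1(M)$ onto a closed surface group of genus at least $2$ factors through $f_*$, for some holomorphic map $f$ with connected fibers from $M$ onto a curve of genus at least $2$.
\item[(b)] (Daskalopoulos--Mese \cite[Corollary 1.3]{DM}.) Suppose that the image of a homomorphism $\pi_1(M)\to\Mod_{g,n}$ contains two independent pseudo-Anosov elements. Then there is an equivariant pluriharmonic map $\widetilde M\to\T_{g,n}$. If its real rank is at least $3$ at some point, then it is holomorphic or antiholomorphic.
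\end{enumerate}

\begin{proof}[Proof of (\ref{P:kahler})]
Write $G=G_\sigma=\pi_1(M)$ with $M$ compact K\"ahler, and let $\varpi:G\to\Pi_h$ be the projection. We first show that $H^4(G,\R)\to H^4(M,\R)$ is injective.

By the last assertion of (\ref{L:lift}), for each $\gamma\in G$ there is an element $c(\gamma)\in\pi_1(C)$ such that
$$p_*(\gamma r\gamma^{-1})=c(\gamma)\,p_*(r)\,c(\gamma)^{-1}\qquad\text{for all }r\in\Pi_g.$$
It is unique, since $p_*$ is surjective and $\pi_1(C)$ has trivial center. Thus $c:G\to\pi_1(C)$ is a homomorphism extending $p_*$.

Let $\xi,\eta\in H^2(G,\R)$ be the pullbacks of the orientation classes along $\varpi$ and $c$. Then $\xi\eta$ takes the value $\deg p$ on $[E_\sigma]$, so it spans $H^4(G,\R)$. As $\xi^2=\eta^2=0$, the classes $\xi,\eta$ are linearly independent. They remain so on $M$, because $H^2(G,\R)\to H^2(M,\R)$ is injective. In particular $n=\dim_\C M\geq2$. By (a), on $M$ both classes are pulled back from curves along holomorphic maps, so both have type $(1,1)$. Let $\omega$ be a K\"ahler class. If $\xi\eta$ vanished on $M$, then $\xi$ and $\eta$ would span a totally isotropic plane in $H^{1,1}(M,\R)$ for the form $(\lambda,\mu)\mapsto\int_M\lambda\mu\,\omega^{n-2}$. This contradicts the Hodge index theorem, and the injectivity follows.

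Conjugation on $\Pi_g$ gives a homomorphism $G\to\operatorname{Aut}^+(\Pi_g)=\Mod_{g,1}$. Its image contains the point-pushing subgroup. That subgroup contains a pseudo-Anosov element \cite{Kra}, and being normal it contains two independent ones. Let $u:\widetilde M\to\T_{g,1}$ be the map given by (b).

Let $e$ be the Chern form of an invariant metric on the vertical tangent bundle of $\T_{g,1}\to\T_g$. The class of $u^*e$ on $M$ is the image of the Euler class of the vertical tangent bundle of $E_\sigma$. The square of that class takes the value $3\sign(E_\sigma)\neq0$ on $[E_\sigma]$. Hence $u^*e^2$ is not identically zero, and $u$ has real rank at least $4$ somewhere. After replacing $M$ by its conjugate if necessary, we may assume that $u$ is holomorphic.

By (a), we can write $\varpi=\epsilon\circ f_*$, where $f:M\to B$ is a holomorphic map onto a curve with connected fibers. The kernel of $\epsilon:\pi_1(B)\to\Pi_h$ is $f_*(\Pi_g)$. This is a finitely generated normal subgroup of infinite index in a hyperbolic surface group, so it is trivial. Thus $\epsilon$ is an isomorphism, and $f$ lifts to a proper map $\widetilde M/\Pi_g\to\widetilde B$ with connected fibers.

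The composite $\widetilde M\to\T_{g,1}\to\T_g$ factors through $\widetilde M/\Pi_g$. It is constant on the fibers over $\widetilde B$, because $\T_g$ is a bounded domain. It therefore descends to a holomorphic map $\widetilde B\to\T_g$, which is equivariant for $\sigma\circ\epsilon$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{T:main}]
Fix $\rho_\circ,\rho_w:\Pi_{h_1}\to P$ as in (\ref{P:family}), and fix $\Gamma$ and $j$ as in (\ref{L:lift}). Put $d=[P:\Gamma]$ and $h_2=d(h_1-1)+1$. We treat the genus $h=2h_2+k$ for any $k\geq0$.

Let $W$ be the set of words $w$ for which $\im\rho_w$ acts transitively on the finite set $P/\Gamma$. It is recursive, and it contains every $w$ with $w=1$. For each of the finitely many subgroups of index $d$ in $\Pi_{h_1}$, fix an orientation-preserving isomorphism with $\Pi_{h_2}$. For $w\in W$, restricting $\rho_w$ to $\rho_w^{-1}(\Gamma)$ then gives a homomorphism $\tau_w:\Pi_{h_2}\to\Gamma$. Define $\tau_\circ$ from $\rho_\circ$ in the same way, and set
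$$\sigma_w=j\circ\tau_w^{(k)},\qquad\sigma_\circ=j\circ\tau_\circ^{(k)}.$$
The map $w\mapsto\sigma_w$ is computable on $W$, by Reidemeister--Schreier rewriting.

Geometrically, passing from $\rho$ to $\tau$ is base change along the finite covering of $Y$ associated with $\Gamma$. This operation preserves equivalence and holomorphicity, and on homology classes it is the transfer. By (\ref{L:lift}) and (\ref{L:double}.2), $\sigma_\circ$ is holomorphic. Its image $j(\Gamma)$ is infinite, so it is the monodromy of a Kodaira fibration $X\to B$.

We claim that, for $w\in W$, we have $\sigma_w\approx\sigma_\circ$ if and only if $w=1$. If $w=1$, then $\rho_w\approx\rho_\circ$. Hence $\tau_w\approx\tau_\circ$, and $\sigma_w\approx\sigma_\circ$ by (\ref{L:double}.1). Conversely, suppose that $\sigma_w\approx\sigma_\circ$. Since $j$ is injective, the subgroup
$$\im\tau_w=\Gamma\cap\im\rho_w$$
of $\Gamma$ is isomorphic to $\Gamma$. Kida and Yamagata \cite[Corollary 1.2]{KY} proved that a subgroup of finite index in the pure braid group, on at least two strands, of a closed surface of genus at least two is not isomorphic to any proper subgroup of itself. Thus $\Gamma\subset\im\rho_w$. As $\im\rho_w$ is transitive on $P/\Gamma$, it is all of $P$, and $w=1$ by (\ref{P:family}.2). This proves the claim.

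By (\ref{P:family}.3) we have $[\sigma_w]=[\sigma_\circ]$ in $H_2(\Mod_g)$. The total spaces are therefore oriented bordant. Kodaira fibrations have positive signature (see \cite[\S1]{Cat}), so
$$\sign(E_{\sigma_w})=\sign(X)>0.$$

Let $\mathcal H$ be the set of $\sigma:\Pi_h\to\Mod_g$ such that $\sigma\circ\epsilon$ is holomorphic for some automorphism $\epsilon$ of $\Pi_h$. The orientation-preserving automorphisms have index two, so $\mathcal H$ is a finite union of equivalence classes by (\ref{P:finite}). If $\sigma_w\notin\mathcal H$, then $G_{\sigma_w}$ is not K\"ahler by (\ref{P:kahler}). Hence a recursively enumerable set as in the theorem contains every $\sigma_w\notin\mathcal H$. By (\ref{L:criterion}) it contains a homomorphism equivalent to $\sigma_\circ$, that is, a monodromy homomorphism of $X\to B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:undecidable}]
Each of the four properties holds for every monodromy homomorphism of $X\to B$. Each also implies that $G_\sigma$ is K\"ahler. For (3), this follows from Kotschick's theorem \cite{Kot} that a compact complex surface which fibers smoothly, with base and fiber of genus at least $2$, fibers holomorphically. By Theorem \ref{T:main}, the set of $\sigma$ for which the property fails is not recursively enumerable.
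\end{proof}

\section{Applications to local systems}

A complex local system on a smooth projective curve is \emph{of geometric origin} if, over a dense Zariski open subset, it is a direct summand of $R^if_*\C$ for some smooth projective morphism $f$. Such a local system underlies a polarizable complex variation of Hodge structure. Below we call the latter simply a \emph{variation}.

Let $\mathcal O$ be a maximal order in an indefinite quaternion division algebra over $\Q$. Let $\Lambda\subset\mathrm{SL}_2(\R)$ be a torsion-free subgroup of finite index in its group of units of norm one. The quotients $C^+$ and $C^-$ of the upper and lower half-planes by $\Lambda$ are compact curves of genus at least $2$, with fundamental group $\Lambda$. The group $\Lambda\times\Lambda$ acts on $\mathcal O\simeq\Z^4$ by $(\lambda,\mu)\cdot a=\lambda a\mu^{-1}$. Thus a homomorphism $\rho:\Pi_h\to\Lambda\times\Lambda$ gives a homomorphism to $\mathrm{GL}_4(\Z)$. Its complex local system is
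$$V_\rho=V_1\otimes V_2^\vee,$$
where $V_1,V_2$ are the rank two local systems defined by the components of $\rho$.

\begin{lem}\label{L:vhs}
Let $B$ be $\Sigma_h$ with a complex structure, and suppose that both components of $\rho$ are surjective. If $V_\rho$ underlies a variation on $B$, then $\rho$ is induced by a holomorphic map from $B$ to one of the four surfaces $C^\pm\times C^\pm$.
\end{lem}

\begin{proof}
Each $V_i$ has Zariski dense monodromy in $\mathrm{SL}_2$. The local system $\ad V_i$ is a direct summand of $\operatorname{End}(V_\rho)$, so it underlies a variation \cite[Proposition 1.13]{Del}.

By Simpson \cite[\S4]{Sim}, the group $\C^*$ acts continuously on the moduli of semisimple local systems on $B$, compatibly with tensor operations, and its fixed points are exactly those that underlie variations. Thus $\ad(t\cdot V_i)\simeq\ad V_i$ for all $t\in\C^*$. It follows that $t\cdot V_i$ is one of the finitely many twists of $V_i$ by characters of order dividing two. Since $\C^*$ is connected, $t\cdot V_i\simeq V_i$. So $V_i$ underlies a variation.

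As $V_i$ is irreducible, its polarization is a real multiple of the Hermitian form of signature $(1,1)$ preserved by $\mathrm{SL}_2(\R)$. The Hodge filtration is therefore given by a holomorphic line subbundle on which this form is definite. It defines an equivariant holomorphic map $\widetilde B\to\mathbb P^1(\C)\setminus\mathbb P^1(\R)$, which descends to a map from $B$ to $C^+$ or $C^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local}]
Apply (\ref{P:family}) to $Y=C^+\times C^+$. We obtain $\rho_\circ,\rho_w:\Pi_h\to\Lambda\times\Lambda$ such that $\rho_w\approx\rho_\circ$ if and only if $w=1$. Let $\mathcal H$ be the set of homomorphisms that are holomorphic for one of the four surfaces $C^\pm\times C^\pm$. By (\ref{P:finite}), it is a finite union of equivalence classes.

The standard local system on the Shimura curve $C^+$ is self-dual, and it is a summand of the first cohomology of the universal abelian surface. If $w=1$, then $\rho_w$ is induced by a holomorphic map to $Y$. By the K\"unneth formula, $V_{\rho_w}$ then has both properties of the theorem. If $\rho_w\notin\mathcal H$, then $V_{\rho_w}$ has neither property, by (\ref{P:family}.3) and (\ref{L:vhs}).

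Suppose that one of the two properties were decidable. The set of $\rho$ for which $V_\rho$ fails to have it would be recursively enumerable. It would contain every $\rho_w\notin\mathcal H$ and no homomorphism equivalent to $\rho_\circ$, contrary to (\ref{L:criterion}).
\end{proof}

\end{document}
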